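\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\A{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\OO{\mathbb{O}}
\def\wH{\widetilde H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Sp}{Sp}
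\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Quillen's conjecture for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce {\em admissible buildings} and use them to extend Quillen's
conjecture, recently proved for finite groups, to all compact Lie groups and
all primes. We then show that the conjecture becomes false when the poset of
elementary abelian $p$-subgroups is given its natural topology. We determine
the counterexamples among the simply connected simple groups, and among all
connected groups without $p$-torsion in their homology.
\end{abstract}

\subjclass[2020]{20D30, 22E20, 55U10; 20E42, 57S15.}
\maketitle

\section{Introduction}

Fix a prime $p$ and a compact Lie group $G$, possibly disconnected or finite,
with identity component $G^0$. The non-trivial elementary abelian
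$p$-subgroups of $G$ are finite and fall into finitely many conjugacy classes
\cite[Lemma 6.3]{Q71}. They form a poset $\A_p(G)$, whose order complex
$|\A_p(G)|$ is finite-dimensional. We write $O_p(G)=1$ if $G$ has no
non-trivial finite normal $p$-subgroup. When this fails, $|\A_p(G)|$ is
contractible \cite[Proposition 2.4]{Q78}. For finite $G$, Quillen predicted
the converse.

\begin{conjecture}[Quillen \cite{Q78}]\label{conj}
If $O_p(G)=1$, then $|\A_p(G)|$ is not contractible.
\end{conjecture}

The finite case is now settled. For odd $p$ this is the work of Aschbacher and
Smith \cite{AS}, Piterman and Smith \cite{PS} and D\'iaz Ramos \cite{D}. The
prime $2$ was completed in a recent preprint \cite{OAI}, after reductions by
Piterman and Smith; see \cite{P26}. All homology below is reduced, with
$\wH_{-1}(\emptyset;k)=k$.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:finite}
If $G$ is finite and $O_p(G)=1$, then $\wH_*(|\A_p(G)|;\QQ)\neq0$. Hence
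$\wH_*(|\A_p(G)|;k)\neq0$ for every field $k$.
\end{thm}

This raises the question of how far the phenomenon reaches. It does not reach
all groups: a restricted direct product of infinitely many copies of the
symmetric group of degree $3$ is a counterexample at $p=2$. Compact Lie groups
are the natural class to consider, being the setting of Quillen's theory of
elementary abelian subgroups \cite{Q71}. Our first result extends the
conjecture to all of them.

\begin{thm}\label{thm:A}
Conjecture~\ref{conj} holds for every compact Lie group $G$ and every prime
$p$. More precisely, if $O_p(G)=1$, then $\wH_*(|\A_p(G)|;k)\neq0$ in each of
the following cases:
\begin{enumerate}
\item[(i)] $k$ is any field, and either $p$ is odd or the Lie algebra of $G$
has no simple ideal of exceptional type;
\item[(ii)] $p=2$ and $k=\FF_7$.
\end{enumerate}
\end{thm}

The proof starts from the method of D\'iaz Ramos and Mazza \cite{DM}. Their
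admissible collections produce a sphere in $|\A_p(G)|$ by conjugating one
subgroup with pairwise commuting elements, and they exist only under
restrictive conditions. We replace the commuting elements by the building of
an auxiliary non-compact group, and take the sphere to be an apartment in
general position. Spheres modelled on the Coxeter complex of the symmetric
group were used for finite unitary groups in \cite{D}.
Theorem~\ref{thm:finite} is applied only to subgroups of the finite group
$C_G(G^0)$.

For an infinite group there is a second way to read the conjecture. The set
$\A_p(G)$ is a finite disjoint union of homogeneous spaces $G/N_G(A)$, so it
is a compact topological poset. Let $X_p(G)$ be its realization. This is a
finite $G$-CW complex, and it equals $|\A_p(G)|$ when $G$ is finite. Here the
answer is quite different, and it depends on the following number.

\begin{defn}\label{def:gamma}
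Let $G\neq1$ be connected, with maximal torus $T$ and Weyl group $W$. Then
$\gamma(G)$ is the greatest common divisor of the lengths of the $W$-orbits of
non-zero vectors in the Lie algebra of $T$.
\end{defn}

\begin{thm}\label{thm:B}
Let $G$ be a compact Lie group of positive dimension with $O_p(G)=1$.
\begin{enumerate}
\item[(i)] The space $X_p(G)$ is acyclic over $\FF_p$ and over $\QQ$.
\item[(ii)] Suppose that $G$ is connected and that $H_*(G;\ZZ)$ has no
$p$-torsion. For a prime $\ell\neq p$, the space $X_p(G)$ is
$\FF_\ell$-acyclic if and only if $\ell\nmid\gamma(G)$. It is contractible if
and only if $\gamma(G)=p^a$ for some $a\geq0$.
\item[(iii)] Suppose that $G$ is simple and simply connected. Then $X_p(G)$ is
contractible if and only if $G\cong\SU(n)$ and $n$ is not a prime power.
\end{enumerate}
\end{thm}

So the topological form of the conjecture fails at every prime: take
$\SU(15)$ for $p=2$, $\SU(10)$ for $p=3$, and $\SU(6)$ or
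$\SU(2)\times\SU(3)$ for $p\geq5$. Two parts of Theorem~\ref{thm:B} have close
precedents. For connected $G$, part (i) is little more than a reformulation of
the decomposition theorem of Jackowski and McClure \cite{JM}. For $\SU(n)$,
passing to eigenspaces relates $X_p(G)$ to the space of orthogonal
decompositions of $\CC^n$, which is known to be contractible when $n$ is not a
prime power (Arone \cite{Ar}; see also \cite{AL}). We do not use that result;
our argument treats all Lie types at once.

Section~\ref{sec:build} introduces admissible buildings and the cycles that
they provide, and Section~\ref{sec:appl} proves Theorem~\ref{thm:A}. In
Section~\ref{sec:top} we give a criterion for $X_p(G)$ to be acyclic. In
Section~\ref{sec:rob} we prove the converse for the classical and exceptional
groups, finish the proof of Theorem~\ref{thm:B}, and list the cases that
remain open.

\section{Admissible buildings}\label{sec:build}

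We first fix the notation for the building of a real semisimple group; see
\cite[Chapter VII]{Kn}.

\begin{notation}\label{not:build}
Let $\cG$ be a connected real semisimple Lie group with finite center and real
rank $r$. Let $\cK$ be a maximal compact subgroup, and let $P$ be a minimal
parabolic subgroup, with unipotent radical $U$. For
$I\subseteq\{1,\dots,r\}$, let $P_I\geq P$ be the standard parabolic subgroup
of type $I$, with Weyl group $W_I=\langle s_j:j\in I\rangle$. Put
\[
\cK_I=\cK\cap P_I,\qquad \cK_j=\cK_{\{j\}},\qquad M=\cK_\emptyset .
\]
The chambers of the building are the points of $\cG/P=\cK/M$, and the residues
of type $I$ are the cosets $k\cK_I$. The group $\cK_I$ is generated by $M$ and
the $\cK_j$ with $j\in I$. Each $\cK_j/M$ is a sphere of positive dimension,
so $\cK_j=\cK_j^0M$.
\end{notation}

\begin{defn}[Admissible building]\label{def:adm}
Let $A$ be an elementary abelian $p$-group acting on a compact connected Lie
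group $K$. An {\em admissible building} for $A$ in $K$ consists of a group
$\cG$ as above and a continuous homomorphism $\rho\colon\cK\to K$ such that,
with $A_j=C_A(\rho(\cK_j))$,
\begin{enumerate}
\item[(a)] $A$ centralizes $\rho(M)$;
\item[(b)] $|A:A_j|\leq p$ for all $j$;
\item[(c)] $A_1\cap\dots\cap A_r=1$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:prod}
An admissible building for $A$ is also one for each subgroup of $A$. If $B_i$
has an admissible building in $K_i$ for $1\leq i\leq t$, then the product of
these data is an admissible building for $B_1\times\dots\times B_t$ in
$K_1\times\dots\times K_t$. The admissible collections of \cite{DM} play the
role of buildings of type $A_1\times\dots\times A_1$.
\end{remark}

\begin{prop}\label{prop:cycle}
Let $A\in\A_p(G)$ have rank $s$, and suppose that $A$, acting by conjugation,
has an admissible building in $G^0$. Then $|\A_p(G)|$ carries a reduced
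integral cycle $\alpha$ of degree $s-1$ with the following properties. Each
vertex of $\alpha$ lies in a $G^0$-conjugate of $A$, and some complete flag of
subgroups of $A$ has coefficient $\pm1$ in $\alpha$.
\end{prop}

\begin{proof}
By (b) and (c) there is a set $J$ of $s$ indices with
$\bigcap_{j\in J}A_j=1$. For $I\subseteq J$, the group
$A_I=\bigcap_{j\in I}A_j$ has rank $s-|I|$, where $A_\emptyset=A$. It is
centralized by $\rho(\cK_I)$. Hence
\[
\varphi(k\cK_I)=\rho(k)A_I\rho(k)^{-1}\qquad(k\in\cK,\ I\subsetneq J)
\]
is a well-defined, strictly order-reversing map from residues to $\A_p(G)$.

For $u\in U$, the chambers $uwP$ with $w\in W_J$ form an apartment of the
residue $P_J/P$. The residues of type $I\subsetneq J$ which meet it form the
face poset of the Coxeter complex of $W_J$, a sphere of dimension $s-1$. Let
$\alpha$ be the image under $\varphi$ of the fundamental cycle of its
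barycentric subdivision. We must choose $u$ so as to avoid cancellation.

Let $S$ be the closed subgroup of those $k\in\cK$ for which $\rho(k)$
normalizes $A$. It contains $M$, and $\Sigma=S/M$ is a closed analytic
submanifold of $\cG/P$. Fix $1\neq w\in W_J$. We claim that the analytic
subset $\{u\in U: uwP\in\Sigma\}$ is not all of $U$. Otherwise $\Sigma$
contains the Bruhat cell $UwP/P$. Write $w=w's_j$ with $j\in J$ and $w'$
shorter than $w$. The cell contains all chambers but one of the residue of
type $j$ through $w'P$. Since $\Sigma$ is closed, it contains this whole
residue, and therefore $\cK_j\leq S$. The connected group $\rho(\cK_j^0)$ then
normalizes the finite group $A$, so it centralizes $A$. By (a) we get $A_j=A$,
contrary to the choice of $J$.

As $U$ is connected, finitely many proper analytic subsets do not cover it. So
we can choose $u$ such that $P$ is the only chamber of the apartment in
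$\Sigma$, that is, the only chamber which $\varphi$ maps to $A$. The map
$I\mapsto A_I$ is injective. Hence each complete flag of $A$ made of subgroups
$A_I$ is the image of exactly one top simplex of the subdivided apartment.
\end{proof}

The next lemma is a form of the homology propagation of Aschbacher and Smith
\cite[Lemma 0.27]{AS}; compare \cite[Section 3]{P21} and
\cite[Section 3]{OAI}.

\begin{lem}\label{lem:prop}
Let $Y$ be a subposet of $\A_p(G)$, let $H\leq G$, and let $k$ be a field. Let
$\alpha$ be a reduced integral cycle in $|Y|$ with coefficient $\pm1$ at a
chain $\sigma=(B_1<\dots<B_s=A)$. Suppose that:
\begin{enumerate}
\item $\sigma$ is a maximal chain of $Y_{\leq A}$;
\item every vertex $B$ of $\alpha$ centralizes $H$ and satisfies $B\cap H=1$,
and $Y$ contains $V$ and $BV$ for all $V\in\A_p(H)$;
\item the map $j\colon\A_p(H)\to Y_{>A}$, $V\mapsto AV$, is non-zero on
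$\wH_*(-;k)$.
\end{enumerate}
Then $\wH_*(|Y|;k)\neq0$.
\end{lem}

\begin{proof}
Choose a cycle $\beta$ in $|\A_p(H)|$ such that $j_*\beta$ is not a boundary.
Let $Y'$ be the poset of vertices of $\alpha$. The order complex of
\[
\big((Y'\cup\{1\})\times(\A_p(H)\cup\{1\})\big)\setminus\{(1,1)\}
\]
is a subdivision of the join $|Y'|*|\A_p(H)|$ \cite[Proposition 1.9]{Q78}. The
map $(B,V)\mapsto BV$ sends the join of $\alpha$ and $\beta$ to a cycle $z$ in
$|Y|$.

Send each chain of $Y$ which begins with $\sigma$ to its remaining part, and
send all other chains to zero. By (1) this is, up to sign, a chain map from
the augmented chain complex of $Y$ to that of $Y_{>A}$. Since $BV\cap H=V$, a
term of $z$ begins with $\sigma$ only if it comes from a chain beginning with
$(B_1,1)<\dots<(B_s,1)$. So the image of $z$ is $\pm j_*\beta$, and $z$ is not
a boundary.
\end{proof}

\section{Applications to compact Lie groups}\label{sec:appl}

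In this section $G$ is a compact Lie group with $O_p(G)=1$, and $K=G^0$. We
use repeatedly that a connected group centralizes every finite group which it
normalizes.

\begin{lem}\label{lem:adjoint}
The center $Z$ of $K$ is a finite $p'$-group, $O_p(G/Z)=1$, and
$\wH_*(|\A_p(G/Z)|;k)$ is a direct summand of $\wH_*(|\A_p(G)|;k)$ for every
field $k$.
\end{lem}

\begin{proof}
The elements of order dividing $p$ in $Z$ form a finite normal subgroup of
$G$, which must be trivial. So $Z$ is a finite $p'$-group. If $Q/Z$ is a
finite normal $p$-subgroup of $G/Z$, then $K$ centralizes $Q$. Thus $Q$ is the
direct product of $Z$ and a $p$-group which is normal in $G$, and $Q=Z$.

Let $\pi\colon\A_p(G)\to\A_p(G/Z)$ be the projection, and let $B/Z$ be a
member of $\A_p(G/Z)$ of rank $s$. The preimage of $\A_p(B/Z)$ is $\A_p(B)$.
It is $(s-2)$-connected by \cite[Theorem 11.2]{Q78}, because $B$ is a split
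extension of the abelian $p'$-group $Z$ by $B/Z$. A simplex with largest
vertex $B/Z$ has dimension at most $s-1$. So, by induction on dimension, there
is an augmented chain map $t$ which sends each such simplex into $|\A_p(B)|$.
The composite $\pi t$ and the identity are both carried by the cones
$|\A_p(B/Z)|$, so they are chain homotopic.
\end{proof}

We may therefore assume that $K=K_1\times\dots\times K_t$, where each $K_i$ is
a simple group with trivial center. Then $C=C_G(K)$ is a finite normal
subgroup of $G$, and $O_p(C)=1$.

\begin{prop}\label{prop:simple}
Let $L$ be a compact connected simple Lie group with trivial center. If $p=2$,
assume that $L$ is classical. Then there is $E\in\A_p(L)$ such that every
elementary abelian $p$-subgroup of $\Aut(L)$ containing $E$ has an admissible
building in $L$.
\end{prop}

\begin{proof}
We write $T[p]$ for the $p$-torsion subgroup of a torus $T$. Let $\Delta_n$ be
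the group of diagonal $n\times n$ matrices with entries $\pm1$, and let
$\varepsilon_i$ be its coordinate characters. The table records our choices.
In the last three rows $p=2$, and we list the subgroup whose image in $L$ is
$E$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$L$ & $E$ & $\cG$\\ \hline
any, with $p$ odd & $T[p]$ & $L_\CC$\\
$\PSO(n)$, $n\geq3$, $n\neq4$ & $\Delta_n\cap\SO(n)$ & $\SL_n(\RR)$\\
$\PSp(n)$, $n\geq3$ & $Q_8\cdot\Delta_n$ & $\SL_3(\RR)\times\SL_n(\RR)$\\
$\PU(n)$, $n\geq3$ & $\Delta_n$ & $\Sp_{2n}(\RR)$\\ \hline
\end{tabular}
\end{center}

\smallskip\noindent{\em Odd $p$.} Let $T$ be a maximal torus. As $L$ has
trivial center, any system of simple roots is a basis of the character lattice
of $T$. Hence every root is non-trivial on $E=T[p]$, and $C_L(E)^0=T$. An
automorphism centralizing $E$ therefore normalizes $T$, and it acts on the
character lattice by a matrix of finite order congruent to $1$ modulo $p$. By
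Minkowski's lemma it centralizes $T$, so it lies in $T$. Thus $E$ is a maximal
elementary abelian $p$-subgroup of $\Aut(L)$. Let $\cG$ be the
complexification of $L$, regarded as a real group, with $\cK=L$ and $\rho$ the
identity. Then $M=T$, and $\cK_j$ is generated by $T$ and the rank one
subgroup of the $j$-th simple root. So $E_j$ is the kernel of this root on
$E$, and (a)--(c) hold.

\smallskip\noindent{\em Orthogonal groups.} The standard basis vector $e_{ij}$
of $\mathfrak{so}(n)$ affords the character $\varepsilon_i\varepsilon_j$ of
$E$. These characters are distinct, since $n\neq4$. So an automorphism
centralizing $E$ multiplies each $e_{ij}$ by a sign $c_{ij}$. From
$[e_{ij},e_{jl}]=e_{il}$ we get $c_{ij}c_{jl}=c_{il}$, and hence the
automorphism lies in $\Delta_n/\{\pm1\}$. By Remark~\ref{rem:prod} it suffices
to treat this group. For $\cG=\SL_n(\RR)$ we have $\cK=\SO(n)$ and
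$M=\Delta_n\cap\SO(n)$, and $\cK_j^0$ is the rotation group of the coordinates
$j,j+1$. Let $\rho$ be the projection. The centralizer of $\rho(\cK_j)$ in
$\Delta_n/\{\pm1\}$ is the kernel of $\varepsilon_j\varepsilon_{j+1}$, and
(a)--(c) hold.

\smallskip\noindent{\em Symplectic groups.} View $\Sp(n)$ as a group of
quaternionic matrices, and let $Q_8$ consist of scalar matrices. All
automorphisms of $L$ are inner. Suppose that $g\in\Sp(n)$ commutes with
$Q_8\cdot\Delta_n$ up to signs. After multiplying by an element of $Q_8$, we
may assume that $g$ commutes with $Q_8$, so that $g$ is real. A reflection is
not conjugate to its negative when $n\geq3$, so $g\in\Delta_n$. Thus $E$ is
its own centralizer. Multiplication of unit scalars with real matrices induces
$\rho\colon\SO(3)\times\SO(n)\to L$. The group $E$ is the direct product of
$\Delta_3/\{\pm1\}\cong Q_8/\{\pm1\}$ and $\Delta_n/\{\pm1\}$, and it acts on
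the two factors as in the orthogonal case. So (a)--(c) hold.

\smallskip\noindent{\em Unitary groups.} Let $T$ be the diagonal torus, so
that $E=T[2]$, and let $\theta$ be complex conjugation. The root planes afford
the distinct non-trivial characters $\varepsilon_i\varepsilon_j$ of $E$. So an
automorphism centralizing $E$ normalizes $T$ and maps each root to plus or
minus itself. The root system is irreducible, so this automorphism lies in
$T\cup T\theta$. All elements of $T\theta$ are $T$-conjugate to $\theta$, and
hence it suffices to treat $\widehat E=E\times\langle\theta\rangle$. For
$\cG=\Sp_{2n}(\RR)$ we have $\cK=\UU(n)$ and $M=\Delta_n$. For $j<n$, the
group $\cK_j^0$ is the real rotation group of the coordinates $j,j+1$, while
$\cK_n^0$ is the group $\UU(1)$ of the last coordinate. Let $\rho$ be the
projection. Then
$\widehat E_j=\ker(\varepsilon_j\varepsilon_{j+1})\times\langle\theta\rangle$
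for $j<n$, and $\widehat E_n=E$. Again (a)--(c) hold.
\end{proof}

We now pass to disconnected groups. The choice of a maximal faithful subgroup
with the stated centralizer condition follows Piterman
\cite[Section 4]{P21}.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
By Theorem~\ref{thm:finite} and Lemma~\ref{lem:adjoint}, we may assume that
$K=K_1\times\dots\times K_t$ as above, with $t\geq1$. Let $E^{(i)}\leq K_i$ be
given by Proposition~\ref{prop:simple}. Choose $A\in\A_p(G)$ maximal subject to
\[
A\geq E^{(1)}\times\dots\times E^{(t)},\qquad A\cap C=1,\qquad O_p(C_C(A))=1.
\]
Such a subgroup exists, since the product of the $E^{(i)}$ satisfies these
conditions and ranks in $\A_p(G)$ are bounded. As $A$ centralizes
$E^{(i)}\neq1$, it normalizes $K_i$, and its image in $\Aut(K_i)$ contains
$E^{(i)}$. Moreover $A$ acts faithfully on $K$. By
Proposition~\ref{prop:simple} and Remark~\ref{rem:prod}, $A$ has an admissible
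building in $K$. Let $\alpha$ be the cycle of Proposition~\ref{prop:cycle}.

We apply Lemma~\ref{lem:prop} with $Y=\A_p(G)$ and $H=C_C(A)$. Condition (1)
holds for a complete flag. Condition (2) holds because $K$ centralizes $C$, so
every $K$-conjugate of $A$ centralizes $H$ and meets $C$ trivially. Since
$\wH_*(|\A_p(H)|;k)\neq0$ by Theorem~\ref{thm:finite}, it remains to show that
$j\colon\A_p(H)\to Y_{>A}$ is a homotopy equivalence.

Let $\cN=\{B\in Y_{>A}:B\cap C\neq1\}$. If $D\in Y_{\geq A}$ and $D\cap C=1$,
then $B\mapsto B\cap C$ and $V\mapsto DV$ are inverse homotopy equivalences
between $\cN_{\geq D}=\{B\in\cN:B\geq D\}$ and $\A_p(C_C(D))$. For $D=A$, this
shows that $j$ is a homotopy equivalence onto $\cN$. For $D>A$, the choice of
$A$ gives $O_p(C_C(D))\neq1$, so $\cN_{\geq D}$ is contractible. If $D\in\cN$,
then $\cN_{\geq D}$ has a least element. By Quillen's fiber lemma
\cite[Proposition 1.6]{Q78}, the inclusion $\cN\to Y_{>A}$ is a homotopy
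equivalence.
\end{proof}

It remains to treat exceptional factors at $p=2$. We recall some facts about
the automorphism group $G_2$ of the octonions $\OO$; see \cite{Gr}. The
automorphisms which change the signs of the standard basis vectors form a
group $F\cong(\ZZ/2)^3$. It has no non-zero fixed vector in the imaginary part
$\OO_0$, and we have $C_{G_2}(F)=F$ and $N_{G_2}(F)/F\cong\GL_3(\FF_2)$.

\begin{lem}\label{lem:tits}
Let $L$ be a compact exceptional simple Lie group with trivial center. Then
$L$ has a subgroup $D\cong G_2$ such that $C_{\Aut(L)}(F)=F\times\Lambda$,
where $\Lambda=C_{\Aut(L)}(D)$. Moreover, $\Lambda$ acts faithfully on
$\Lambda^0$.
\end{lem}

\begin{proof}
For $L=G_2$ take $D=L$. Otherwise we use Tits' construction \cite{Ti} of the
Lie algebra of $L$,
\[
\mathfrak l=\Der(\OO)\oplus(\OO_0\otimes\mathcal J_0)\oplus\Der(\mathcal J).
\]
Here $\mathcal J$ is the Jordan algebra of Hermitian $3\times3$ matrices over
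$\RR$, $\CC$, $\HH$ or $\OO$, for the types $F_4$, $E_6$, $E_7$, $E_8$
respectively, and $\mathcal J_0$ is its traceless part. The group
$G_2\times\Aut(\mathcal J)$ acts by automorphisms; let $D$ be the first
factor. The group $\Aut(\mathcal J)$ is $\SO(3)$, $\PU(3)\rtimes\ZZ/2$,
$\PSp(3)$ or $F_4$, and it is the full automorphism group of
$\Der(\mathcal J)$.

Let $g\in\Aut(\mathfrak l)$ centralize $F$. Then $g$ preserves
$\mathfrak l^F=\Der(\mathcal J)$. After multiplying by an element of
$\Aut(\mathcal J)$, we may assume that it acts trivially there. It then
preserves the centralizer $\Der(\OO)$ of $\Der(\mathcal J)$, and acts on it as
an element of $C_{G_2}(F)=F$. So we may assume that $g$ is trivial on
$\Der(\OO)$ too. By Schur's lemma, $g$ acts as $\pm1$ on the absolutely
irreducible module $\OO_0\otimes\mathcal J_0$. The sign is $+1$, because the
bracket of this module with itself has a non-zero component in the module.
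Thus $C_{\Aut(L)}(F)=F\times\Aut(\mathcal J)$, and
$\Lambda=\Aut(\mathcal J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
We use induction on $\dim G$. By Lemma~\ref{lem:adjoint} and part (i), we may
assume that $K=K_1\times\dots\times K_t$ as above and that $K_1$ is
exceptional. Take $F\leq D\leq K_1$ and $\Lambda$ as in Lemma~\ref{lem:tits},
and put $H=C_G(D)$. An element centralizing $F$ normalizes $K_1$, so
\begin{equation}\label{eq:cent}
C_G(F)=F\times H.
\end{equation}
The group $H$ contains $\Lambda^0$, $K_2,\dots,K_t$ and $C$. A finite normal
$2$-subgroup of $H$ centralizes $\Lambda^0$ and $K_2,\dots,K_t$. It acts on
$K_1$ through $\Lambda$, hence trivially. So it lies in $O_2(C)=1$. By
induction, $\wH_*(|\A_2(H)|;\FF_7)\neq0$.

Let $R\leq N_D(F)$ have order $7$, and let $Y$ be the poset of $R$-invariant
members of $\A_2(G)$. As $R$ is irreducible on $F$, the subgroup $F$ is minimal
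in $Y$. As $R$ centralizes $H$, equation \eqref{eq:cent} shows that
$V\mapsto FV$ is an isomorphism from $\A_2(H)$ to $Y_{>F}$. A maximal torus of
$D$ containing $R$ is infinite, so it has an element $c$ outside the finite
group $N_D(F)$. Then $\alpha=F-cFc^{-1}$ is a reduced $0$-cycle in $|Y|$, and
Lemma~\ref{lem:prop} gives $\wH_*(|Y|;\FF_7)\neq0$. Now $|Y|$ is the fixed
point set of $R$ in the finite-dimensional complex $|\A_2(G)|$. By Smith
theory \cite[Chapter III]{Br}, this complex is not $\FF_7$-acyclic.
\end{proof}

\section{The topological poset}\label{sec:top}

Write $X=X_p(G)$. It is built from finitely many equivariant cells
$G/N_G(\sigma)\times\Delta^m$, one for each conjugacy class of chains
$\sigma$. Let $H\leq G$ be closed. Then $X^H$ is the realization of the
topological poset of $H$-invariant subgroups. The tangent space of
$(G/N_G(\sigma))^H$ at any point is a quotient of the Lie algebra of $C_G(H)$,
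so this compact manifold is a finite union of $C_G(H)^0$-orbits. Hence $X^H$
is a finite $C_G(H)^0$-CW complex.

\begin{lem}\label{lem:cone}
If a closed subgroup $H\leq G$ has a non-trivial normal elementary abelian
$p$-subgroup $B$, then $X^H$ is contractible.
\end{lem}

\begin{proof}
If $H$ normalizes $A\in\A_p(G)$, then $C_A(B)\neq1$, and
\[
A\geq C_A(B)\leq C_A(B)B\geq B
\]
is a zigzag of order-preserving maps on the $H$-invariant subgroups. These
maps commute with $C_G(H)^0$, so they are continuous.
\end{proof}

We need the following result, due to Jackowski and McClure \cite{JM} when $Y$
is a point and to Henn \cite{He} in general. Let $K$ be a compact Lie group,
let $\ell$ be a prime, and let $Y$ be a finite $K$-CW complex all of whose
isotropy groups contain an element of order $\ell$. Then the natural map of
Borel constructions
\begin{equation}\label{eq:henn}
\hocolim_{E}\;(Y^E)_{hC_K(E)}\longrightarrow Y_{hK}
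\end{equation}
is an isomorphism in $\FF_\ell$-homology. Here $E$ runs over the opposite of
Quillen's category of non-trivial elementary abelian $\ell$-subgroups of $K$.

\begin{lem}\label{lem:henn}
Let $K$ and $Y$ be as above, with $K\neq1$ connected. If $Y^E$ is
$\FF_\ell$-acyclic for all $E\in\A_\ell(K)$, then $Y$ is $\FF_\ell$-acyclic.
\end{lem}

\begin{proof}
Compare \eqref{eq:henn} for $Y$ and for a point. The left-hand sides have the
same $\FF_\ell$-homology, so $Y_{hK}\to BK$ is an $\FF_\ell$-homology
isomorphism. As $BK$ is simply connected, the Serre spectral sequence shows
that the fiber $Y$ is $\FF_\ell$-acyclic.
\end{proof}

The space of maximal tori of a compact connected Lie group has Euler
characteristic $1$. Hence a group of prime power order which acts on such a
Lie group normalizes a maximal torus.

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Each $A\in\A_p(G)$ normalizes a maximal torus $T\neq1$ of $G^0$, and so it
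centralizes a non-trivial element of $T[p]$. Thus all isotropy groups of $G^0$
on $X$ contain an element of order $p$. By Lemmas~\ref{lem:cone}
and~\ref{lem:henn}, $X$ is $\FF_p$-acyclic. Its integral homology is finitely
generated, so it is also $\QQ$-acyclic.
\end{proof}

For the other primes we have the following criterion.

\begin{thm}\label{thm:crit}
Let $G$ be a compact Lie group and let $\ell$ be a prime. Suppose that
$C_G(RA)$ is infinite whenever $R$ is a finite $\ell$-subgroup of $G$ and $A$
is an elementary abelian $p$-subgroup, possibly trivial, normalized by $R$.
Then $X_p(G)$ is $\FF_\ell$-acyclic.
\end{thm}

\begin{proof}
Suppose that $R$ is a finite $\ell$-subgroup such that $X^R$ is not
$\FF_\ell$-acyclic. The non-trivial connected group $C_G(R)^0$ acts on $X^R$
through its quotient $K$ by $R\cap C_G(R)^0$. A point supported on a chain with
largest member $A$ is fixed by $C_G(RA)^0$. So every isotropy group of $K$
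contains a circle. By Lemma~\ref{lem:henn} there is $E\in\A_\ell(K)$ such that
$(X^R)^E$ is not $\FF_\ell$-acyclic. The preimage of $E$ and $R$ generate a
finite $\ell$-group $R'>R$, and $X^{R'}=(X^R)^E$.

Therefore, if $X$ is not $\FF_\ell$-acyclic, there is an infinite chain
$1=R_0<R_1<\cdots$ of finite $\ell$-groups such that no $X^{R_i}$ is
$\FF_\ell$-acyclic. Let $H$ be the closure of their union. By the
Jordan--Schur theorem the union has an abelian subgroup of finite index, so
$H^0$ is a non-trivial torus. Lemma~\ref{lem:cone}, with $B=H^0[p]$, shows
that $X^H$ is contractible. On the other hand, a descending chain of closed
submanifolds of a compact manifold is eventually constant. Applying this to
the finitely many orbits $G/N_G(\sigma)$, we get $X^{R_i}=X^H$ for large $i$.
This is a contradiction.
\end{proof}

By a theorem of Borel \cite{Bo}, if $G$ is connected and $H_*(G;\ZZ)$ has no
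$p$-torsion, then every elementary abelian $p$-subgroup of $G$ lies in a
torus.

\begin{cor}\label{cor:acyclic}
Let $G\neq1$ be connected, and suppose that $H_*(G;\ZZ)$ has no $p$-torsion.
If the prime $\ell$ does not divide $\gamma(G)$, then $X_p(G)$ is
$\FF_\ell$-acyclic.
\end{cor}

\begin{proof}
Let $R$ and $A$ be as in Theorem~\ref{thm:crit}. Then $R$ normalizes a maximal
torus $T$ of $C_G(A)^0$, and by Borel's theorem $T$ is a maximal torus of $G$.
So $R$ acts on $T$ through an $\ell$-subgroup of $W$. Since
$\ell\nmid\gamma(G)$, a Sylow $\ell$-subgroup of $W$ fixes a non-zero vector.
Hence $RA$ centralizes a circle in $T$.
\end{proof}

\begin{lem}\label{lem:pi1}
Let $G$ be connected of rank at least $2$, and suppose that $H_*(G;\ZZ)$ has
no $p$-torsion. Then $X_p(G)$ is simply connected.
\end{lem}

\begin{proof}
Let $T$ be a maximal torus and $N=N_G(T)$. The space $X^T=|\A_p(T)|$ is a cone
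with $N$-fixed apex $T[p]$. So $Y=G\times_NX^T$ deforms onto $G/N$, and
$\pi_1(Y)=W$. The fiber of the action map $f\colon Y\to X$ over $x$ is the
space of maximal tori of $G$ which fix $x$. By Borel's theorem it is
non-empty, so it is the connected space of maximal tori of $G_x^0$. Thus $X$
is connected. Moreover, any lift of $f$ to a covering space of $X$ is constant
on the fibers of $f$, and so gives a section of the covering. Hence $f$ is
surjective on fundamental groups.

Let $S\neq1$ be the identity component of the kernel of a root. The
corresponding reflection is represented by the loop $[g_t,T[p]]$, where $g_t$
is a path in $C_G(S)$ from $1$ to an element of $N$. The end point of this
path fixes the edge from $T[p]$ to $S[p]$. So the loop is freely homotopic to
$[g_t,S[p]]$, whose image in $X$ is constant. As reflections generate $W$, we
get $\pi_1(X)=1$.
\end{proof}

\section{Applications to the classical and exceptional groups}\label{sec:rob}

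We now prove the converse of Corollary~\ref{cor:acyclic}. As in the finite
case \cite{AK,AS}, we look for subgroups without fixed points.

\begin{defn}\label{def:rob}
Let $\ell\neq p$ be a prime. A {\em Robinson pair at $\ell$} for $G$ consists
of a finite $\ell$-subgroup $R\geq Z(G)$ and an element $c\in N_G(R)$ of finite
order, such that $R\langle c\rangle$ normalizes no member of $\A_p(G)$.
\end{defn}

\begin{lem}\label{lem:rob}
If $G$ has a Robinson pair at $\ell$, then $X_p(G)$ is not $\FF_\ell$-acyclic.
If $G_1,\dots,G_t$ have Robinson pairs at $\ell$, then so does their product.
\end{lem}

\begin{proof}
If $X$ is $\FF_\ell$-acyclic, then so is $X^R$, by Smith theory. Hence $X^R$ is
$\QQ$-acyclic, and $c$ has a fixed point in it by the Lefschetz theorem. This
contradicts the definition. For a product, take $R=\prod R_i$ and $c=(c_i)$,
and project an invariant subgroup to the factors.
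\end{proof}

For semisimple $G$, the number $\gamma(G)$ is the greatest common divisor of
the indices of the maximal parabolic subgroups of $W$. So $\gamma$ of a
product is the greatest common divisor of the values on the factors. For
$\SU(n)$ the indices are the $\binom ni$ with $0<i<n$. Hence
$\gamma(\SU(n))=\ell$ if $n$ is a power of a prime $\ell$, and
$\gamma(\SU(n))=1$ otherwise. For the types $B_n$, $C_n$ and $D_n$, all indices
are even and one of them is a power of $2$, so $2$ is the only prime divisor
of $\gamma$. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ the values are $6$, $24$,
$9$, $2$ and $240$.

\begin{prop}\label{prop:classical}
Let $G$ be a simply connected classical simple group, and let $\ell\neq p$ be
a prime divisor of $\gamma(G)$. Then $G$ has a Robinson pair at $\ell$.
\end{prop}

\begin{proof}
Let $G=\SU(n)$ with $n=\ell^m$. Let $\Gamma\leq\UU(n)$ be generated by the
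scalars and an irreducible extraspecial group of order $\ell^{1+2m}$, of
exponent $\ell$ if $\ell$ is odd. Put $R=\Gamma\cap\SU(n)$. Then $R$ is
irreducible, $R/Z(G)\cong\FF_\ell^{2m}$, and the finite group $N_G(R)$ induces
$\Sp_{2m}(\FF_\ell)$ on this quotient. Choose $c\in N_G(R)$ inducing an
irreducible element of order $\ell^m+1$. Suppose that $R\langle c\rangle$
normalizes an abelian subgroup $A$. Then $R$ permutes the weight spaces of $A$
transitively. As $R/Z(G)$ is abelian, they all have the same stabilizer, which
contains $Z(G)$ and is normalized by $c$. This stabilizer is not $Z(G)$, since
there cannot be $n^2$ weight spaces. So it is $R$, and $A$ is central. Thus
$A\notin\A_p(G)$.

In the remaining cases $\ell=2$ and $p$ is odd. If $A\in\A_p(G)$ is invariant,
then the matrices $x-x^{-1}$ with $x\in A$, taken in the natural
representation, span a non-zero invariant abelian subalgebra $\mathfrak a$ of
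the Lie algebra. We choose $R$ and $c$ so that no such subalgebra exists.

For $G=\Spin(n)$ with $n\geq5$, let $R$ be the preimage of
$\Delta_n\cap\SO(n)$. Let $c$ lift the permutation matrix of a cycle whose
length is the odd one of $n$ and $n-1$. The $e_{ij}$ afford distinct
characters of $R$, so $\mathfrak a$ contains some $e_{ij}$, and we may assume
that $i$ is moved by $c$. If $j$ is fixed, then $\mathfrak a$ contains
$e_{c(i)j}$. Otherwise a power of $c$ maps $i$ to $j$, and it maps $j$ to some
$l\notin\{i,j\}$ because the cycle has odd length; then $\mathfrak a$ contains
$e_{jl}$. In both cases $\mathfrak a$ is not abelian.

For $G=\Sp(n)$, let $R=Q_8^n$ consist of diagonal matrices, and let $c$ be the
scalar matrix $(-1+\mathbf i+\mathbf j+\mathbf k)/2$. The Lie algebra is the
sum of a copy of $\operatorname{Im}\HH$ for each diagonal position and a copy
of $\HH$ for each pair of indices. These summands are irreducible and pairwise
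non-isomorphic under $R\langle c\rangle$, so $\mathfrak a$ contains one of
them. But none of them consists of commuting matrices.
\end{proof}

\begin{prop}\label{prop:exceptional}
Let $G$ be a simply connected exceptional simple group, and let $\ell\neq p$ be
a prime divisor of $\gamma(G)$. Then $G$ has a Robinson pair at $\ell$.
\end{prop}

\begin{proof}
By \cite{BS}, there is an element $z$ whose centralizer $H$ is connected and
semisimple, with universal cover $\widetilde H$ as in the table. The group
$Z(H)/Z(G)$ has order $\ell$ and is generated by the image of $z$. The fourth
column gives an irreducible constituent of the complexified tangent space of
$G/H$.

\begin{center}
\begin{tabular}{|c|c|l|l|c|}
\hline
$G$ & $\ell$ & $\widetilde H$ & constituent & $d$\\ \hline
$G_2$ & $2$ & $\SU(2)\times\SU(2)$ & $2\otimes4$ & $4$\\
$G_2$ & $3$ & $\SU(3)$ & $3$ & $3$\\
$F_4$ & $2$ & $\Spin(9)$ & $16$ & $16$\\
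$F_4$ & $3$ & $\SU(3)\times\SU(3)$ & $3\otimes6$ & $9$\\
$E_6$ & $3$ & $\SU(3)\times\SU(3)\times\SU(3)$ & $3\otimes3\otimes3$ & $27$\\
$E_7$ & $2$ & $\Spin(12)\times\SU(2)$ & $32\otimes2$ & $64$\\
$E_8$ & $2$ & $\Spin(16)$ & $128$ & $128$\\
$E_8$ & $3$ & $E_6\times\SU(3)$ & $27\otimes3$ & $27$\\
$E_8$ & $5$ & $\SU(5)\times\SU(5)$ & $5\otimes10$ & $25$\\ \hline
\end{tabular}
\end{center}

Let $(\widetilde R,\tilde c)$ be the product of the Robinson pairs of the
simple factors of $\widetilde H$. These come from
Proposition~\ref{prop:classical}, or from an earlier row in the case of $E_6$.
Let $(R,c)$ be the image in $G$. Then $R\geq Z(H)$. Suppose that $A$ is a
minimal member of $\A_p(G)$ normalized by $R\langle c\rangle$.

If $z$ centralizes $A$, then $A\leq H$. The kernel of $\widetilde H\to H$ is a
central $\ell$-group, so $A$ has a unique lift to $\A_p(\widetilde H)$. This
lift is normalized by $\widetilde R\langle\tilde c\rangle$, which is
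impossible.

By minimality, we therefore have $C_A(z)=1$. So $Z(\widetilde H)$ acts on an
irreducible $\widetilde R$-constituent of $A\otimes\overline{\FF}_p$ through a
faithful character of $Z(H)/Z(G)$. This character has the same kernel as the
central character of the module in the table. Since $p\neq\ell$, the
irreducible representations of $\widetilde R$ have the same dimensions as in
characteristic zero. For a factor $\SU(\ell)$, an irreducible representation
which is non-trivial on the center has dimension $\ell$. For $\Spin(n)$, one
which is non-trivial on the kernel of $\Spin(n)\to\SO(n)$ has dimension at
least $2^{\lfloor(n-1)/2\rfloor}$. For $E_6$, one which is non-trivial on the
center has dimension at least $9$. Indeed, the kernel of $\SU(3)^3\to E_6$
projects onto the center of each factor, so the representation is non-trivial
on the centers of at least two factors. It follows that $A$ has rank at least
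the number $d$ in the table.

On the other hand, the rank of $A$ is at most the rank of $G$ if $p$ is odd,
and it exceeds the rank of $G$ by at most $1$ if $p=2$ \cite{Gr}. This is a
contradiction, unless $G=G_2$, $\ell=3$, $p=2$ and $A$ has rank $3$. But an
automorphism of order $3$ of $(\ZZ/2)^3$ has a non-trivial fixed point,
contrary to $C_A(z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii) and (iii)]
For (ii), note that $G$ is semisimple by Lemma~\ref{lem:adjoint}, and that
$\pi_1(G)=H_1(G;\ZZ)$ is a finite $p'$-group. So the universal cover of $G$ has
the same space $X_p$. If $\ell\neq p$ divides $\gamma(G)$, then it divides
$\gamma$ of each simple factor of this cover. By
Propositions~\ref{prop:classical} and~\ref{prop:exceptional} and
Lemma~\ref{lem:rob}, $X_p(G)$ is not $\FF_\ell$-acyclic. The converse is
Corollary~\ref{cor:acyclic}.

In particular, $X_p(G)$ is not contractible unless $\gamma(G)=p^a$. If
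$\gamma(G)=p^a$, then $X_p(G)$ is acyclic over every prime field, by the above
and part (i), and hence over $\ZZ$. Moreover $G$ has rank at least $2$. Indeed,
in rank $1$ we would have $p=2$, whereas $O_2(\SU(2))\neq1$ and
$H_1(\SO(3);\ZZ)=\ZZ/2$. By Lemma~\ref{lem:pi1} and Whitehead's theorem,
$X_p(G)$ is contractible.

For (iii), if $n$ is not a prime power, then $\gamma(\SU(n))=1$ and
$H_*(\SU(n);\ZZ)$ is torsion-free, so (ii) applies. For $G_2$, $F_4$ and $E_8$,
the number $\gamma(G)$ has at least two prime divisors. For each remaining
group it has exactly one. This prime divides $|Z(G)|$, so it differs from $p$.
Thus $G$ has a Robinson pair at some prime $\ell\neq p$, and $X_p(G)$ is not
contractible.
\end{proof}

\begin{remark}
The hypothesis on torsion in Theorem~\ref{thm:B}(ii) cannot be dropped. Let
$G=G_2$ and $p=2$, and let $R\leq N_G(F)$ have order $7$. The $R$-invariant
conjugates of $F$ on which $R$ is irreducible are both maximal and minimal
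among the $R$-invariant subgroups. There are other invariant subgroups, inside
a maximal torus containing $R$. So $X_2(G_2)^R$ is disconnected, and
$X_2(G_2)$ is not $\FF_7$-acyclic, although $\gamma(G_2)=6$.
\end{remark}

Theorem~\ref{thm:A} settles Quillen's conjecture for compact Lie groups, but it
takes the finite case as an input and gives no new proof of it. Two questions
remain open. First, when $p=2$ and $G$ has an exceptional factor, our use of
Smith theory gives homology only over $\FF_7$, and we do not know whether the
rational homology of $|\A_2(G)|$ is non-zero. Second, Theorem~\ref{thm:B} does
not decide when $X_p(G)$ is contractible for disconnected groups. Nor does it
do so for connected groups with $p$-torsion in their homology, apart from the
simply connected simple ones. The remark above shows that the answer will
involve the subgroups which lie in no torus.

\end{document}
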